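\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\textsf{CH}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\Measuring}{\textsf{Measuring}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\Pc}{\mathcal P_{\omega_1}}
\newcommand{\sub}{\subseteq}
\newcommand{\elsub}{\preccurlyeq}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\title{New reals are never needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming large cardinals, we prove that every $\Sigma_2$ sentence which can be forced together with $\CH$ can be forced, together with $\CH$, by a semiproper forcing that adds no reals. This applies in particular to all statements about $H(\omega_2)$. If the sentence can always be forced together with $\CH$ by a proper forcing, which may add reals, then this can be done by a proper forcing that adds none. We also prove that every forceable $\Sigma_2$ sentence can be forced by a semiproper forcing. These results are instances of one preservation theorem, whose proof uses the stationary tower in place of iterated forcing.
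\end{abstract}

\maketitle

\section{Introduction}

Since Jensen's model of the Continuum Hypothesis ($\CH$) with no Suslin trees (\cite{DJ}), the usual way to show that a statement about $H(\omega_2)$ is compatible with $\CH$ has been to force it without adding reals. The difficulty lies at the limit stages of the iteration. Shelah and others have found many conditions on the iterands which overcome it (see \cite{PIF} and \cite{EMM}). Some condition is needed, by the weak diamond of \cite{DS}. Moreover, by \cite{ALM} there are two $\Pi_2$ statements over $H(\omega_2)$ which can be forced with $\CH$ separately but not together.

There are other ways of reaching a model of $\CH$. One can collapse a large cardinal so that it becomes $\omega_1$, as in Woodin's model with an $\omega_1$-dense ideal (see \cite{Foreman}). Asper\'o and Mota \cite{AM} proposed instead to use proper forcing which adds reals, but no more than $\aleph_1$ of them. Their application was to Moore's principle $\Measuring$. As they report, Moore then asked whether $\Measuring$ implies the existence of a non-constructible real, in order to find out whether the new reals were essential. A negative answer has been announced in \cite{GS}.

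Behind this question there is a general one. \emph{Is there any statement about $H(\omega_2)$ which can be forced together with $\CH$, but only at the price of adding reals?} Over $L$ there is a trivial example, the existence of a non-constructible real. We show that in the presence of large cardinals there is no example, either at the level of $H(\omega_2)$ or among arbitrary $\Sigma_2$ sentences.

Throughout, $\Sigma_2$ refers to the L\'evy hierarchy, and formulas may contain real parameters from $V$. We always take a $\Sigma_2$ formula $\varphi(B)$ in the normal form `there is $\alpha$ such that $B\in V_\alpha$ and $V_\alpha\models\psi(B)$', with $\psi$ arbitrary. For example, `$H(\omega_2)\models T$' is $\Sigma_2$ for every theory $T$. Forcing always means set forcing.

Our main results are these.

\begin{theorem}\label{thm-semi}
Suppose there are two supercompact cardinals and a proper class of Woodin cardinals. Let $\Phi$ be a $\Sigma_2$ sentence.
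\begin{enumerate}
\item If $\CH+\Phi$ can be forced, then it can be forced by a semiproper forcing which adds no reals.
\item If $\Phi$ can be forced, then it can be forced by a semiproper forcing.
\end{enumerate}
\end{theorem}

The given forcing is arbitrary here, and may collapse $\omega_1$. One cannot replace `semiproper' with `proper' (Observation \ref{not-proper}). However, proper constructions can be replaced with proper ones.

\begin{theorem}\label{thm-proper}
Suppose there is a supercompact cardinal, and let $\Phi$ be a $\Sigma_2$ sentence. Suppose that, over every generic extension of $V$ satisfying $\CH$, some proper forcing forces $\CH+\Phi$. Then there is a proper forcing which forces $\CH+\Phi$ and adds no reals.
\end{theorem}

The hypothesis of Theorem \ref{thm-proper} is what a construction with few new reals, in the sense of \cite{AM}, is designed to provide. No result of \cite{AM} or \cite{GS} is used below.

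Both theorems follow from one which has the set of ground model reals as a parameter.

\begin{definition}
A formula $\varphi(B)$ \emph{holds on a cone} if there is a set $A$ of at most $\aleph_1$ reals such that $\varphi(B)$ holds for every set $B\supseteq A$ of at most $\aleph_1$ reals.
\end{definition}

\begin{theorem}\label{mainthm}
Let $\delta$ be a supercompact cardinal and let $\varphi(B)$ be a $\Sigma_2$ formula.
\begin{enumerate}
\item Suppose that, over every generic extension of $V$ satisfying $\CH$, some proper forcing forces $\varphi$ to hold on a cone. Then some proper forcing forces $\varphi(\R^V)$.
\item Suppose there is a proper class of Woodin cardinals and some forcing forces $\varphi$ to hold on a cone. Then some forcing preserving stationary subsets of $\omega_1$ forces $\varphi(\R^V)$. If there is a supercompact cardinal below $\delta$, then some semiproper forcing does so.
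\end{enumerate}
\end{theorem}

Some special cases were known. For $\Pi_2$ statements over $H(\omega_2)$, Theorem \ref{thm-semi}(2) follows from Woodin's $\Pi_2$-maximality theorem \cite{Woodin} and the theorem of Asper\'o and Schindler \cite{AS} that $\textsf{MM}^{++}$ implies $(\ast)$. That argument goes through one model satisfying all these statements, so by \cite{ALM} it has no counterpart for $\CH$. Theorem \ref{thm-semi}(1) is closer to Woodin's $\Sigma^2_1$-absoluteness theorem (see \cite[\S 3.2]{Larson}). Indeed, $\Sigma^2_1$ sentences persist to extensions with the same reals. Hence Theorem \ref{thm-semi}(1) implies that a true $\Sigma^2_1$ sentence holds in every generic extension satisfying $\CH$, as Woodin proved from weaker hypotheses.

The idea of the proof is the following. Let $j:V\to M\sub V[H]$ come from the countable stationary tower up to $\delta$. Every set in $V[H]$ turns out to be generic over $M$. Consequently, a $\Sigma_2$ statement true in a generic extension $V'\supseteq V[H]$ is true in a generic extension of $M$ contained in $V'$. We first choose $V'$ satisfying the desired statement. We then build $H$ \emph{inside} $V'$, so that $M$ contains $\aleph_1$ prescribed reals and its stationary sets remain stationary in $V'$. The required forcing then exists in $M$, and so, by elementarity, in $V$.

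The idea of recasting fragments of a stationary tower extension as fragments of an extension by closed forcing appears in \cite[Lemma 2.17]{UL}, where it is used to prove Tower Sealing. Our Lemma \ref{generic} is a result of this kind. We prove it in full but claim no novelty for it. The construction of tower generics in $\omega_1$ steps, so as to absorb given reals, comes from Woodin's proof of $\Sigma^2_1$-absoluteness; see also \cite{KLZ}, and \cite{FL} for models which are correct about stationary subsets of $\omega_1$. Claim \ref{small-reals} follows an argument of Neeman and Zapletal \cite{NZ}.

\subsection{Some consequences of Theorem \ref{mainthm}}

Let $R$ be a Borel relation on the reals. Call $B\sub\R$ \emph{$R$-dominating} if for every real $x$ there is $y\in B$ with $xRy$. Given a $\Sigma_2$ sentence $\Phi$, let $\varphi(B)$ be
\[
\text{`$\Phi$ holds, $|B|\leq\aleph_1$, and $B$ is $R$-dominating'.}
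\]
This holds on a cone exactly when $\Phi$ holds and there is an $R$-dominating set of size at most $\aleph_1$. If $R$ is equality, Theorem \ref{mainthm} gives Theorems \ref{thm-semi}(1) and \ref{thm-proper}. If $R=\R\times\R$, it gives Theorem \ref{thm-semi}(2). The relations defining the usual cardinal invariants give the following.

\begin{corollary}
Assume the hypotheses of Theorem \ref{thm-semi}. If $\Phi$ can be forced together with $\mathfrak d=\aleph_1$, then it can be forced by an $\omega^\omega$-bounding semiproper forcing. The same holds with $\mathfrak b=\aleph_1$ and `adding no dominating reals', and with $\mathrm{cov}(\mathcal M)=\aleph_1$ and `adding no Cohen reals'.
\end{corollary}

Theorem \ref{thm-semi} also says something new about familiar statements. Answering a question of Woodin, Lietz \cite{Lietz} showed that semiproper forcing can make the nonstationary ideal on $\omega_1$ $\omega_1$-dense. In that situation $\CH$ must fail. Woodin's forcing for a dense ideal together with $\CH$ turns an almost huge cardinal into $\omega_1$ (\cite{Foreman}). Applying Theorem \ref{thm-semi}(1) to it, we obtain the next corollary.

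\begin{corollary}
Suppose there are an almost huge cardinal, two supercompact cardinals, and a proper class of Woodin cardinals. Then some semiproper forcing adding no reals forces $\CH$ together with the existence of a normal $\omega_1$-dense ideal on $\omega_1$.
\end{corollary}

Our notation is mostly that of \cite{Jech} and \cite{Larson}. Section \ref{construction} sets up the tools for building $H$ and for returning from $M$ to $V$. Section \ref{proving} contains the proof of Theorem \ref{mainthm}, and ends with some remarks on its limits.

\section{The main construction}\label{construction}

We begin with the stationary tower. Let $\Pc(A)$ be the set of countable subsets of $A$. A nonempty set $a\sub\mathcal P(A)$ is \emph{stationary in $A$} if for every $F:A^{<\omega}\to A$ some member of $a$ is closed under $F$. In that case $A=\bigcup a$, and we also say just that $a$ is stationary. A set $Y$ \emph{hits} $a$ if $Y\cap\bigcup a\in a$.

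We will freely use the pressing down lemma. We also use that if $a$ is a stationary set of countable sets and $\bigcup a\sub A'$, then stationarily many $Y\in\Pc(A')$ hit $a$.

For inaccessible $\gamma$, the full tower $\mathbb P_{<\gamma}$ consists of the stationary sets in $V_\gamma$. We put $b\leq a$ if $\bigcup a\sub\bigcup b$ and every member of $b$ hits $a$. The countable tower $\Q_{<\gamma}$ is the suborder of those conditions all of whose members are countable.

\begin{fact}[Woodin; see {\cite[\S\S 2.5, 2.7]{Larson}}]\label{tower}
Let $\gamma$ be a Woodin cardinal.
\begin{enumerate}
\item A generic $G\sub\mathbb P_{<\gamma}$ yields an elementary embedding $k$ from $V$ into a transitive class $M'$ of $V[G]$. We have $k(\gamma)=\gamma$, the models $M'$ and $V[G]$ have the same sets of rank less than $\gamma$, and $k``\bigcup a\in k(a)$ for all $a\in G$.
\item A generic $H\sub\Q_{<\gamma}$ yields an elementary embedding $j$ from $V$ into a transitive class $M$ of $V[H]$ closed under countable sequences in $V[H]$. We have $j(\omega_1^V)=\gamma=\omega_1^{V[H]}$ and $H=\{a\in\Q_{<\gamma}: j``\bigcup a\in j(a)\}$. Every member of $M$ has the form
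\[
[f]:=j(f)(j``V_\beta),
\]
where $\beta<\gamma$ and $f\in V$ is a function with domain $\Pc(V_\beta)$.
\end{enumerate}
\end{fact}

For the rest of the paper $\delta$ is supercompact. Whenever $H\sub\Q_{<\delta}$ is $V$-generic, $j:V\to M$ is the corresponding embedding. The letter $\chi$ denotes a sufficiently large regular cardinal.

Let $\theta>\delta$ be a limit ordinal. A \emph{small embedding} into $V_\theta$ is an elementary $\pi:V_{\bar\theta}\to V_\theta$, with $\bar\theta<\delta$, which sends its critical point $\gamma_\pi$ to $\delta$. Note that $\ran(\pi)\cap V_\delta=V_{\gamma_\pi}$. By Magidor \cite{Magidor}, every member of $V_\theta$ is in the range of a small embedding.

Suppose $\delta<\lambda<\theta$ and $b\sub\Pc(V_\lambda)$ is stationary in $V_\lambda$. If $b=\pi(\bar b)$, then $\bar b\in\Q_{<\delta}$ and $\bigcup\bar b=V_{\bar\lambda}$, where $\pi(\bar\lambda)=\lambda$. For countable $Y\sub V_{\bar\lambda}$ we have $\pi(Y)=\pi``Y$, and so
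\begin{equation}\label{eq1}
Y\in\bar b\iff\pi``Y\in b.
\end{equation}
Apply $j$ to this and take $Y=j``V_{\bar\lambda}$. Writing $Z_\pi=j``(\pi``V_{\bar\lambda})$, we get
\begin{equation}\label{eq2}
\bar b\in H\implies Z_\pi\in j(b).
\end{equation}

\begin{definition}
Let $\lambda>\delta$ have cofinality $\omega$. The forcing $\X_\lambda$ consists of the countable $Z\elsub V_\lambda$ with $\delta\in Z$. We put $Z'\leq Z$ if $Z\sub Z'$ and $Z'\cap V_\nu=Z\cap V_\nu$ for all $\nu\in Z\cap\delta$.
\end{definition}

The union of a countable descending sequence in $\X_\lambda$ is a lower bound for it. The next lemma is the reason for requiring cofinality $\omega$.

\begin{lemma}\label{closure}
For every $F:V_\lambda^{<\omega}\to V_\lambda$ there is a countable $p_F\sub V_\lambda$ such that every $Z\elsub V_\lambda$ including $p_F$ is closed under $F$.
\end{lemma}

\begin{proof}
Let $(\lambda_n)_{n<\omega}$ be cofinal in $\lambda$ and let $p_F=\{F\cap V_{\lambda_n}:n<\omega\}$. Then $F=\bigcup p_F$, and $Z$ is closed under every function belonging to it.
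\end{proof}

\begin{lemma}\label{generic}
Let $H\sub\Q_{<\delta}$ be $V$-generic. Every member of $V[H]$ belongs to a generic extension of $M$ contained in $V[H]$.
\end{lemma}

\begin{proof}
Take $\lambda>\delta$ of cofinality $\omega$ such that the given set has a name in $V_\lambda$. Let $\mathcal G\in V[H]$ be the set of $Z\in j(\X_\lambda)$ such that
\begin{itemize}
\item $Z\sub j``V_\lambda$, and
\item $j``V_\nu\sub Z$ whenever $\nu<\delta$ and $j(\nu)\in Z$.
\end{itemize}
For such $Z$ and $\nu$ we have $Z\cap j(V_\nu)=j``V_\nu$. Hence $\mathcal G$ is upwards closed, and the order on it is reverse inclusion.

Each $V_\nu$ with $\nu<\delta$ is countable in $V[H]$. So in $V[H]$ every countable subset of $V_\lambda$ is included in a countable $\tau\elsub V_\lambda$ such that $\delta\in\tau$ and $V_\nu\sub\tau$ for all $\nu\in\tau\cap\delta$. By the closure of $M$ we have $j``\tau\in\mathcal G$. Thus $\mathcal G$ is a filter and $\bigcup\mathcal G=j``V_\lambda$.

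We check that $\mathcal G$ is $M$-generic. A dense subset of $j(\X_\lambda)$ in $M$ has the form $[f]$, where $f$ has domain $\Pc(V_\beta)$ and its values are dense subsets of $\X_\lambda$. Working in $V$, let $a\in\Q_{<\delta}$ be arbitrary and let
\[
b=\{Z\in\X_\lambda: \beta\in Z,\ Z\text{ hits }a,\text{ and }Z\in f(Z\cap V_\beta)\}.
\]
This set is stationary in $V_\lambda$. Indeed, given $F$, pick $Z_0\in\X_\lambda$ which hits $a$ and includes $p_F\cup\{a,\beta\}$. Then pick $Z\leq Z_0$ in $f(Z_0\cap V_\beta)$. The sets $Z$ and $Z_0$ agree on $V_\beta$ and on $\bigcup a$, so $Z\in b$. Also, $Z$ is closed under $F$.

Let $\pi$ be a small embedding with $a$ and $b$ in its range. Then $\pi(a)=a$, so $\bar b\leq a$. If $\bar b\in H$, then $Z_\pi\in j(b)$ by (\ref{eq2}). Since $\ran(\pi)\cap V_\delta=V_{\gamma_\pi}$, it follows that $Z_\pi\in\mathcal G$, and
\[
Z_\pi\in j(f)(Z_\pi\cap j(V_\beta))=[f].
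\]
As $a$ was arbitrary, $\mathcal G$ meets $[f]$ by the genericity of $H$.

Finally, $M[\mathcal G]$ contains $j``V_\lambda$. By taking the transitive collapse we see that it contains $V_\lambda$ and $j\restriction V_\lambda$, and therefore $H$. So it contains the value under $H$ of every name in $V_\lambda$.
\end{proof}

We can now say what has to be built.

\begin{lemma}\label{transfer}
Let $V'$ be a generic extension of $V$ in which $\delta=\omega_1$, and let $H\in V'$ be $V$-generic for $\Q_{<\delta}$. Suppose $\varphi$ is $\Sigma_2$ and $V'\models\varphi(\R^M)$.
\begin{enumerate}
\item Suppose that, for every ordinal $\mu\geq\omega_1^V$, every stationary subset of $\Pc(j(\mu))$ in $M$ remains stationary in $V'$. Then in $V$ some proper forcing forces $\varphi(\R^V)$.
\item Suppose every stationary subset of $\delta$ in $M$ remains stationary in $V'$. Then in $V$ some forcing preserving stationary subsets of $\omega_1$ forces $\varphi(\R^V)$.
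\end{enumerate}
\end{lemma}

\begin{proof}
By the intermediate model theorem (\cite[Lemma 15.43]{Jech}), $V'=V[H][E]$ for some $E$ which is $V[H]$-generic for a forcing $P\in V[H]$. Let $\alpha$ witness $\varphi(\R^M)$ in $V'$, and let $\dot v\in V[H]$ be a $P$-name for $V'_\alpha$. By Lemma \ref{generic} there is a generic extension $M[\mathcal G]\sub V[H]$ containing $(P,\dot v)$. Then $M[\mathcal G][E]$ is a generic extension of $M$ which contains $V'_\alpha$ and is included in $V'$. Its $\alpha$-th rank is therefore $V'_\alpha$, and it satisfies $\varphi(\R^M)$.

Any set from $M$ which is stationary in $V'$ is stationary in $M[\mathcal G][E]$. Restrict the two-step iteration to a condition forcing $\varphi(\R^M)$ together with the preservation of the relevant stationary sets. In case (1), a single large enough $\mu$ suffices for properness. This shows that the conclusion holds in $M$. Since $j$ is elementary and fixes the real parameters of $\varphi$, it holds in $V$.
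\end{proof}

Our next aim is to find tower conditions which put a prescribed countable set into a prescribed stationary set of $M$.

A set $Y$ \emph{captures} a set $D$ of tower conditions if $Y$ hits some member of $D\cap Y$. Call $Z\in\X_\lambda$ \emph{self-generic} if it captures every predense subset of $\Q_{<\delta}$ belonging to it. Let
\[
Z^*=\{g(Z\cap V_\nu):\nu\in Z\cap\delta,\ g\in Z\text{ a function on }\Pc(V_\nu)\}.
\]
If $Z'\leq Z$, then $Z^*\sub (Z')^*$, and $Z'$ captures every subset of $\Q_{<\delta}$ captured by $Z$.

\begin{lemma}\label{self-generic}
There is a countable $p\sub V_\lambda$ with the following property. Suppose $p\sub Z_0\in\X_\lambda$, and $N\elsub H(\chi)$ is countable with $\delta,\lambda,Z_0\in N$. Then there is a self-generic $Z\leq Z_0$ such that $Z^*=N\cap V_\lambda$.
\end{lemma}

\begin{proof}
We first show that all but nonstationarily many $Z\in\X_\lambda$ have the following two properties.
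\begin{enumerate}
\item[(a)] For every $x\in V_\lambda$ there is $Z'\leq Z$ with $x\in(Z')^*$.
\item[(b)] Every predense $D\sub\Q_{<\delta}$ in $Z$ is captured by some $Z'\leq Z$.
\end{enumerate}

Both cases use the same observation. Suppose $b=\pi(\bar b)\sub\X_\lambda$ is stationary in $V_\lambda$, where $\pi$ is a small embedding. Let $K\elsub H(\chi)$ be a countable model which contains $\pi$, $\delta$ and $\lambda$ and hits $\bar b$. Put
\[
Z=\pi``(K\cap V_{\bar\lambda})=K\cap\pi``V_{\bar\lambda}\quad\text{and}\quad Z'=K\cap V_\lambda.
\]
Then $Z\in b$ by (\ref{eq1}), and $Z'\leq Z$ because $\ran(\pi)\cap V_\delta=V_{\gamma_\pi}$.

Suppose (a) fails on a stationary set $b$, with witnesses $x_Z$ for $Z\in b$. As $\lambda$ has cofinality $\omega$, we may assume that the ranks of the $x_Z$ are bounded below $\lambda$. Fix $\pi$ as above. Define $g$ on $\Pc(V_{\bar\lambda})$ by $g(Y)=x_{\pi``Y}$ for $Y\in\bar b$, and $g(Y)=\emptyset$ otherwise. Then $g\in V_\lambda$. Taking $K$ with $g\in K$, we get $x_Z=g(Z'\cap V_{\bar\lambda})\in(Z')^*$, a contradiction.

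Suppose (b) fails on a stationary set $b$. By pressing down we may assume that one $D$ witnesses all these failures. Fix $\pi$, and let $d\in D$ be compatible with $\bar b$. We can take $K$ so that, in addition, it contains $d$ and hits $d$. Then $Z'$ captures $D$, again a contradiction.

By Lemma \ref{closure} there is now a countable $p$ such that every $Z\in\X_\lambda$ including $p$ satisfies (a) and (b). Given $Z_0$ and $N$, use elementarity to build a descending sequence $(Z_n)_{n<\omega}$ of members of $N\cap\X_\lambda$. Arrange that each $x\in N\cap V_\lambda$ is in some $Z_n^*$, and that each predense set in some $Z_n$ is captured by some $Z_m$. Then $Z=\bigcup_nZ_n$ is self-generic. Each $Z_n^*$ is a countable member of $N$, so $Z^*=\bigcup_nZ_n^*=N\cap V_\lambda$.
\end{proof}

\begin{lemma}\label{reading}
Let $Z\in\X_\lambda$ be self-generic, and let $z\mapsto\bar z$ be its transitive collapse onto $\bar Z$. Then
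\[
h_Z=\{\bar d: d\in Z\cap\Q_{<\delta},\ Z\text{ hits }d\}
\]
is a $\bar Z$-generic filter. Every $y\sub\omega$ in $Z^*$ is the value under $h_Z$ of a name in $\bar Z$ of rank less than $\bar\delta$.
\end{lemma}

\begin{proof}
If $A,e\in Z$, $e\sub\Pc(A)$ and $Z\cap A\in e$, then $e$ is stationary in $A$, by elementarity. Given conditions $d,d'\in Z$ hit by $Z$, apply this to the set of countable subsets of $(\bigcup d)\cup(\bigcup d')$ hitting both. It follows that $h_Z$ is a filter. It is generic because $Z$ is self-generic.

Let $y=g(Z\cap V_\nu)$ with $g,\nu\in Z$, and let $d_n=\{Y\in\Pc(V_\nu):n\in g(Y)\}$. The sequence $(d_n)_{n<\omega}$ is in $Z\cap V_\delta$. Moreover, $n\in y$ if and only if $d_n$ is stationary in $V_\nu$ and $\bar d_n\in h_Z$.
\end{proof}

\begin{definition}
Let $\gamma$ be inaccessible. A \emph{$\gamma$-lift} is a stationary set $c$ of countable sets, with $V_{\gamma+1}\sub\bigcup c$, such that:
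\begin{enumerate}
\item every $Y\in c$ captures every predense subset of $\Q_{<\gamma}$ belonging to $Y$;
\item for every $a\in\Q_{<\gamma}$, the set $\{Y\in c:Y\text{ hits }a\}$ is stationary in $\bigcup c$.
\end{enumerate}
\end{definition}

A \emph{task} is a function $f$ on some $\Pc(V_\beta)$, $\beta<\delta$, for which there is an ordinal $\mu=\mu_f\geq\omega_1$ such that every value of $f$ is a subset of $\Pc(\mu)$ stationary in $\mu$. Every stationary subset of $\Pc(j(\mu))$ in $M$ is $[f]$ for a task $f$ with $\mu_f=\mu$. Given a task, let $\lambda_f=\max\{\delta,\mu\}+\omega$ and
\[
b_f=\{Z\in\X_{\lambda_f}:\beta,\mu\in Z,\ Z\text{ is self-generic, } Z^*\cap\mu\in f(Z\cap V_\beta)\}.
\]

\begin{lemma}\label{bf}
For every task $f$, $b_f$ is a $\delta$-lift.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_f$, $a\in\Q_{<\delta}$ and $F:V_\lambda^{<\omega}\to V_\lambda$. Let $p$ be as in Lemma \ref{self-generic}. Pick $Z_0\in\X_\lambda$ which hits $a$ and includes $p\cup p_F\cup\{a,\beta,\mu\}$. Since $f(Z_0\cap V_\beta)$ is stationary, there is $N$ as in Lemma \ref{self-generic} with $N\cap\mu\in f(Z_0\cap V_\beta)$. The resulting $Z\leq Z_0$ belongs to $b_f$, hits $a$, and is closed under $F$.
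\end{proof}

Fix a Laver function $\ell:\delta\to V_\delta$ (\cite{Laver}). Thus every set is $i(\ell)(\delta)$ for embeddings $i$ witnessing arbitrarily high degrees of supercompactness of $\delta$. Let
\[
\Gamma=\{\gamma<\delta:\gamma\text{ is Woodin and }\ell(\gamma)\text{ is a $\gamma$-lift}\}.
\]
Given a task $f$ and a limit ordinal $\theta>\lambda_f$, let $T_{f,\theta}$ be the set of ranges of those small embeddings $\pi$ into $V_\theta$ for which
\[
\gamma_\pi\in\Gamma\quad\text{and}\quad\pi(\ell(\gamma_\pi))=b_f.
\]
Also, let $I_\mu$ be the set of all functions $g:\Pc(V_\nu)\to\mu$ with $\nu<\delta$. So $j(\mu)=\{[g]:g\in I_\mu\}$.

\begin{lemma}\label{guess}
Let $f$ be a task, $\mu=\mu_f$, and $\theta>\lambda_f$ a limit ordinal.
\begin{enumerate}
\item $T_{f,\theta}$ belongs to a normal fine measure on $\mathcal P_\delta(V_\theta)$. In particular, $\Gamma$ is stationary in $\delta$.
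\item If $H\sub\Q_{<\delta}$ is $V$-generic, $\sigma\in T_{f,\theta}$, and $\ell(\sigma\cap\delta)\in H$, then
\[
\{[g]:g\in\sigma\cap I_\mu\}\in[f].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i$ be a $|V_\theta|$-supercompactness embedding with $i(\ell)(\delta)=b_f$. By Lemma \ref{bf}, $\delta\in i(\Gamma)$. In the target model, $i\restriction V_\theta$ is a small embedding into $i(V_\theta)$. It has critical point $\delta$ and sends $i(\ell)(\delta)$ to $i(b_f)$. Hence $i``V_\theta\in i(T_{f,\theta})$.

(2) Let $\pi$ witness that $\sigma\in T_{f,\theta}$. By (\ref{eq2}), $Z_\pi=j``(\sigma\cap V_{\lambda_f})$ belongs to $j(b_f)$. For $\nu\in\sigma\cap\delta$ we have $Z_\pi\cap j(V_\nu)=j``V_\nu$. Therefore, computing in $M$,
\[
\{[g]:g\in\sigma\cap I_\mu\}=Z_\pi^*\cap j(\mu)\in j(f)(j``V_\beta)=[f].\qedhere
\]
\end{proof}

The last tool is the successor step in the construction of $H$.

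\begin{lemma}\label{step}
Let $N$ be a transitive model of $\ZFC$ in which $\gamma<\gamma'$ are Woodin cardinals and $c\in\Q_{<\gamma'}$ is a $\gamma$-lift. Suppose $N\cap V_{\gamma'+1}$ is countable. Let $h\sub\Q^N_{<\gamma}$ be $N$-generic and let $x$ be a real. Suppose the pair $(h,x)$ lies in a generic extension of $N$ by a forcing of rank less than $\gamma'$. Then there is an $N$-generic $h'\sub\Q^N_{<\gamma'}$ such that $h\cup\{c\}\sub h'$ and $x\in N[h']$.
\end{lemma}

\begin{proof}
We use the usual quotient construction twice. Suppose $\dot s$ is a $Q$-name for a generic filter on $P$, and every member of $P$ is forced into $\dot s$ by some condition. Then $p\mapsto\|p\in\dot s\|$ is a complete embedding. Hence, for each generic $s\sub P$, there is a quotient $Q/s\sub Q$ in the extension by $s$, and forcing with it yields a $Q$-generic filter interpreting $\dot s$ as $s$.

Work first in $N$, and let $Q$ be $\Q_{<\gamma'}$ below $c$. Let $c'\leq c$ and let $D\sub\Q_{<\gamma}$ be predense. Each $Y\in c'$ containing $D$ hits some $d\in D\cap Y$. By pressing down, $c'$ is compatible with some $d\in D$. So $Q$ forces the restriction of the tower generic to $\Q_{<\gamma}$ to be generic. Also, every member of $\Q_{<\gamma}$ is compatible with $c$. We may therefore form $R=Q/h$ in $N[h]$.

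By the intermediate model theorem, $x\in N[h][s]$ for some $s$ which is $N[h]$-generic for an infinite forcing $S$ of size less than $\gamma'$. In $N[h]$, the cardinal $\gamma'$ is inaccessible and $R$ forces it to be $\omega_1$. Hence $R$ makes the power set of $S$ countable, and so adds generic filters for $S$ through any given condition. Since $R$ collapses $|S|^+$, it has an antichain of size $|S|$. Mixing along this antichain, we get an $R$-name for a generic filter on $S$ to which the first paragraph applies. We may therefore form $R/s$.

Every subset of $R/s$ in $N[h][s]$ has a name in $N\cap V_{\gamma'+1}$, so there are only countably many of them. Any $N[h][s]$-generic filter on $R/s$ generates an $h'$ as required.
\end{proof}

\section{Proving Theorem \ref{mainthm}}\label{proving}

In each part of the theorem we produce $V'$ and $H$ as in Lemma \ref{transfer}. The objects $V_\theta$, $\ell$, $\Gamma$, $T_{f,\theta}$ and $I_\mu$ are always those of $V$. So are the towers, unless we say otherwise.

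\subsection{Properness}

Assume the hypothesis of Theorem \ref{mainthm}(1). We first make $\delta$ into $\omega_1$ and add a club which will carry the construction of $H$ through its limit stages.

Let $K\sub\mathrm{Col}(\omega,{<}\delta)$ be $V$-generic. Call a set of ordinals $c$ \emph{fast at $\gamma$} if every club subset of $\gamma$ in $V$ includes a tail of $c\cap\gamma$. In $V[K]$, let $\mathbb C$ consist of the pairs $(c,E)$ such that
\begin{itemize}
\item $c\sub\Gamma$ is a closed bounded subset of $\delta$ which is fast at each of its limit points, and
\item $E\in V$ is a club subset of $\delta$.
\end{itemize}
Put $(c',E')\leq(c,E)$ if $c'$ end-extends $c$, $E'\sub E$, and $c'\setminus c\sub E$. Let $C$ be the union of the first coordinates of a generic filter, and write $V[K][C]$ for the extension. Since $\Gamma$ is stationary in $V$, $C\sub\Gamma$ is a club of $\delta$. It is fast at all its limit points, including $\delta$.

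\begin{claim}
$\mathbb C$ adds no reals, and every $T_{f,\theta}$ is a stationary subset of $\Pc(V_\theta)$ in $V[K][C]$.
\end{claim}

\begin{proof}
By Lemma \ref{guess}(1) and the $\delta$-chain condition, $T_{f,\theta}$ is stationary in $V[K]$. Work there. Fix a condition, a name for a real, and a name $\dot F$ for a function from $V_\theta^{<\omega}$ to $V_\theta$. Take a countable $N\elsub H(\chi)$ containing these objects, $\mathbb C$ and $V_\theta$, such that $\sigma=N\cap V_\theta$ is in $T_{f,\theta}$. Let $\pi$ witness this and let $\gamma=\gamma_\pi$.

Let $((c_n,E_n))_{n<\omega}$ be a descending sequence of members of $N$, below the given condition, which meets every dense open set in $N$. Then $c=\bigcup_nc_n$ is cofinal in $\gamma$. If $E\in V$ is a club of $\gamma$, then $\pi(E)\in N$ is a club of $\delta$. So a tail of $c$ is included in $\pi(E)\cap\gamma=E$. Thus $c$ is fast at $\gamma$.

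Let $E^*$ be the intersection of all clubs of $\delta$ belonging to $\sigma$. This is a club in $V$, since $\sigma\in V$ and $|\sigma|<\delta$. We have $E_n\in\sigma$ and $\gamma\in\Gamma\cap E_n$ for all $n$. Hence $(c\cup\{\gamma\},E^*)$ is a lower bound of the sequence. It decides the real and forces $\sigma$ to be closed under $\dot F$.
\end{proof}

In particular, $V[K][C]$ satisfies $\CH$ and $\delta=\omega_1$. By hypothesis, it has a proper extension $V'$ in which $\varphi$ holds on a cone, say the cone above $\{x_\xi:\xi<\delta\}$. In $V'$ we still have $\delta=\omega_1$, and every $T_{f,\theta}$ is stationary.

\begin{claim}\label{small-reals}
Every real $y\in V'$ belongs to $V_\delta[s]$ for some $s\in V'$ which is $V$-generic for a forcing in $V_\delta$.
\end{claim}

\begin{proof}
Write $V'=V[G]$ with $G\sub P\in V$, and let $\dot y$ be a nice name for $y$. Fix any task $f$ and a large limit ordinal $\theta$. In $V'$, club many countable $\sigma\sub V_\theta$ contain $P$ and $\dot y$ and satisfy $G\cap D\cap\sigma\neq\emptyset$ for all dense $D\sub P$ in $\sigma$. Take such a $\sigma=\ran(\pi)$ in $T_{f,\theta}$. Then $s=\pi^{-1}``G$ is $V$-generic for $\pi^{-1}(P)$, and $y$ is the value of $\pi^{-1}(\dot y)$ under $s$.
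\end{proof}

Working in $V'$, we build a continuous increasing sequence $(\gamma_\xi)_{\xi\leq\delta}$ in $C\cup\{\delta\}$, together with an increasing sequence of $V$-generic filters $h_\xi\sub\Q_{<\gamma_\xi}$. We start with any $\gamma_0\in C$ and any generic $h_0$.

Given $h_\xi$ with $\xi<\delta$, the pair $(h_\xi,x_\xi)$ is coded by a real. Choose $\gamma_{\xi+1}\in C$ above $\gamma_\xi$, above the rank of $\ell(\gamma_\xi)$, and above the rank of a forcing given by Claim \ref{small-reals} for that real. By Lemma \ref{step} with $N=V_\delta$, there is $h_{\xi+1}$ such that
\[
h_\xi\cup\{\ell(\gamma_\xi)\}\sub h_{\xi+1}\quad\text{and}\quad x_\xi\in V[h_{\xi+1}].
\]

At a limit $\xi\leq\delta$, let $h_\xi=\bigcup_{\zeta<\xi}h_\zeta$. To see that this filter is generic, let $D\in V$ be dense in $\Q_{<\gamma_\xi}$. In $V$ the cardinal $\gamma_\xi$ is inaccessible, so $D\cap V_\nu$ is dense in $\Q_{<\gamma_\xi}\cap V_\nu$ for club many $\nu<\gamma_\xi$. As $C$ is fast at $\gamma_\xi$, some $\gamma_\zeta$ with $\zeta<\xi$ is such a $\nu$. Then $h_\zeta$ meets $D$.

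Let $H=h_\delta$. The set $\R^M=\R^{V[H]}$ contains every $x_\xi$. It has size at most $\delta$, since its members are represented by functions in $V_\delta$. Hence $V'\models\varphi(\R^M)$.

It remains to see that $[f]$ is stationary in $V'$ for every task $f$. Let $\mu=\mu_f$, let $F:j(\mu)^{<\omega}\to j(\mu)$ be in $V'$, and let $\theta>\lambda_f$ be a limit ordinal. The map $g\mapsto[g]$ sends $I_\mu$ onto $j(\mu)$. So for club many countable $\sigma\sub V_\theta$,
\begin{itemize}
\item $\{[g]:g\in\sigma\cap I_\mu\}$ is closed under $F$, and
\item $\sigma\cap\delta=\gamma_\xi$ for some $\xi<\delta$.
\end{itemize}
Take such a $\sigma$ in $T_{f,\theta}$. Then $\ell(\sigma\cap\delta)\in H$, and Lemma \ref{guess}(2) gives a member of $[f]$ closed under $F$. Theorem \ref{mainthm}(1) now follows from Lemma \ref{transfer}(1). \qed

\subsection{Preservation of stationary sets}\label{ssp}

Assume there is a proper class of Woodin cardinals and some forcing forces $\varphi$ to hold on a cone. That $\varphi$ holds on a cone is a $\Sigma_2$ statement, and so is its forceability. Since $V_\delta\elsub_{\Sigma_2}V$, there is an extension $W=V[G_0]$, by a forcing $P_0\in V_\delta$, such that $\varphi$ holds on a cone in $W_\delta$. Let this be the cone above $\{x_\xi:\xi<\omega_1^W\}$. Note that $\delta$ is still supercompact in $W$.

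We will build a version of $H$ in $W$, over a model of size $\aleph_1$. The full tower of $W$ will then turn it into a $V$-generic filter.

Fix an inaccessible $\theta>\delta$, and $\lambda>\theta$ of cofinality $\omega$ with $W_\lambda\models\ZFC$. In $V$, let $\mathcal F$ be the set of tasks $f$ with $\mu_f=\omega_1^V$. For $f\in\mathcal F$, let
\[
\Gamma_f=\{\sigma\cap\delta:\sigma\in T_{f,\theta}\}\sub\Gamma.
\]
By Lemma \ref{guess}(1), we can choose in $V$ a normal measure $\mathcal U_f$ on $\delta$ containing $\Gamma_f$. Let
\[
t=(\delta,\,V_\theta,\,P_0,\,G_0,\,\ell,\,(\Gamma_f,\mathcal U_f)_{f\in\mathcal F}).
\]
For $X\elsub W_\lambda$ containing $t$, let $\bar X$ be its transitive collapse and let bars denote images under the collapsing map. Write $N_X$ and $\delta_X$ for the images of $V_\theta$ and $\delta$.

\begin{lemma}\label{a-stationary}
In $W$, let $a$ be the set of $X\elsub W_\lambda$ such that $t\in X$, $\delta_X=\omega_1$, and there is an $N_X$-generic $h\sub\Q^{N_X}_{<\delta_X}$ with the following properties.
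\begin{enumerate}
\item For every $f\in X\cap\mathcal F$, the set $\{\gamma\in\overline{\Gamma_f}:\bar\ell(\gamma)\in h\}$ is stationary in $\omega_1$.
\item $W_\delta\models\varphi(\R\cap N_X[h])$.
\end{enumerate}
Then $a$ is stationary in $W_\lambda$.
\end{lemma}

\begin{proof}
We work in $W$, with its version of $\X_\lambda$, and first recall the standard way of extending a model by a measure. Suppose $t\in X\in\X_\lambda$ and $f\in X\cap\mathcal F$. By the L\'evy--Solovay theorem, $\mathcal U_f$ generates a normal measure $\mathcal U\in X$, whose ultrapower embedding extends that of $\mathcal U_f$. Pick $\gamma\in\bigcap(X\cap\mathcal U)$ and let
\[
X'=\{u(\gamma):u\in X\text{ a function on }\delta\}.
\]
We call $X'$ an \emph{$f$-extension} of $X$ by $\gamma$. We have $X'\elsub W_\lambda$, and $X'\leq X$ by the $\delta$-completeness of $\mathcal U$. The model $\bar X'$ is the internal ultrapower of $\bar X$ by $\bar{\mathcal U}$. Consequently:
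\begin{itemize}
\item $\gamma\in\Gamma_f$, and the collapse of $X'$ sends $\gamma$ to $\delta_X$, which is less than $\delta_{X'}$;
\item $\bar X$ and $\bar X'$ have the same sets of rank at most $\delta_X$, and so do $N_X$ and $N_{X'}$.
\end{itemize}
Both statements remain true if $X'$ is replaced with any stronger condition. Also, the collapsing map of a condition $Z$ agrees on $Z\cap W_\delta$ with that of any stronger condition.

Let $F:W_\lambda^{<\omega}\to W_\lambda$. Let $p_F$ and $p$ be given by Lemmas \ref{closure} and \ref{self-generic} in $W$. We build a continuous descending sequence $(X_\xi)_{\xi<\omega_1}$ in $\X_\lambda$. Writing $N_\xi=N_{X_\xi}$ and $\delta_\xi=\delta_{X_\xi}$, we also build an increasing sequence of $N_\xi$-generic filters $h_\xi\sub\Q^{N_\xi}_{<\delta_\xi}$.

Start with any $X_0\supseteq p\cup p_F\cup\{t\}$ and any generic $h_0$. At stage $\xi$ we treat some $f_\xi\in X_\xi\cap\mathcal F$. Using a partition of $\omega_1$ into $\aleph_1$ stationary sets, we arrange that every $f\in\mathcal F$ which enters some $X_\xi$ is treated at stationarily many stages.

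Given $X_\xi$ and $h_\xi$, let $y\sub\omega$ code the hereditarily countable set $(h_\xi,x_\xi)$. We extend $X_\xi$ three times.
\begin{enumerate}
\item[(i)] Let $X'$ be an $f_\xi$-extension of $X_\xi$, by $\gamma_\xi$ say.
\item[(ii)] By Lemma \ref{self-generic}, let $Z\leq X'$ be self-generic with $y\in Z^*$.
\item[(iii)] Let $X_{\xi+1}$ be an $f_\xi$-extension of $Z$.
\end{enumerate}
The image of $W_\theta$ in $\bar X_{\xi+1}$ is the generic extension $N_{\xi+1}[\bar G_0]$. It has the same sets of rank at most $\delta_Z$ as $\bar Z$. By Lemma \ref{reading}, applied in $W$, the filter $h_Z$ is generic over it and
\[
y\in N_{\xi+1}[\bar G_0][h_Z].
\]
Since $\delta_Z<\delta_{\xi+1}$, this is an extension of $N_{\xi+1}$ by a forcing of rank less than $\delta_{\xi+1}$.

By (i), $h_\xi$ is generic over $N_{\xi+1}$ for its countable tower up to $\delta_\xi$. Moreover, $\gamma_\xi\in\Gamma$. So, in $N_{\xi+1}$, the cardinals $\delta_\xi<\delta_{\xi+1}$ are Woodin and the image $c_\xi$ of $\ell(\gamma_\xi)$ is a $\delta_\xi$-lift in $\Q_{<\delta_{\xi+1}}$. Lemma \ref{step} now gives $h_{\xi+1}$ such that
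\[
h_\xi\cup\{c_\xi\}\sub h_{\xi+1}\quad\text{and}\quad x_\xi\in N_{\xi+1}[h_{\xi+1}].
\]

At limit stages, and at $\xi=\omega_1$, we take unions. The filter $h_\xi$ is then $N_\xi$-generic. Indeed, a dense set $D\sub\Q^V_{<\delta}$ in $X_\xi\cap V_\theta$ belongs to some earlier $X_\zeta$. Its image in $N_\zeta$ is met by $h_\zeta$ and is included in its image in $N_\xi$.

Let $X=X_{\omega_1}$ and $h=h_{\omega_1}$. Then $X$ is closed under $F$. The sequence $(\delta_\xi)_{\xi<\omega_1}$ is continuous and strictly increasing, so $\delta_X=\omega_1$. If $f_\xi=f$, then $\delta_\xi\in\overline{\Gamma_f}$ and $\bar\ell(\delta_\xi)=c_\xi\in h$. This gives (1). Each $x_\xi$ has a name of rank at most $\delta_{\xi+1}$ in $N_{\xi+1}$, and this name is in $N_X$. So $\R\cap N_X[h]$ is a set of at most $\aleph_1$ reals containing every $x_\xi$. This gives (2).
\end{proof}

Let $\Lambda>\lambda$ be a Woodin cardinal. Let $G\sub\mathbb P^W_{<\Lambda}$ be $W$-generic with $a\in G$, let $k:W\to M'$ be the corresponding embedding, and let $V'=W[G]$. Then $k``W_\lambda\in k(a)$. The transitive collapse of $k``W_\lambda$ is $W_\lambda$, and it sends $k(t)$ to $t$. Also, $M'$ and $V'$ agree below rank $\Lambda$, and $k(\delta)<\Lambda$.

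By the definition of $a$, we therefore have $\delta=\omega_1$ in $V'$, and there is a filter $H\sub\Q^V_{<\delta}$ in $V'$ such that:
\begin{itemize}
\item $H$ is generic over $V_\theta$, and hence over $V$;
\item for every $f\in\mathcal F$, the set $\{\gamma\in\Gamma_f:\ell(\gamma)\in H\}$ is stationary in $V'$;
\item $V'\models\varphi(\R\cap V_\theta[H])$, that is, $V'\models\varphi(\R^M)$.
\end{itemize}

Let $S\sub\delta$ be stationary in $M$. Regarding $S$ as a stationary subset of $\Pc(\delta)$, write $S=[f]$ with $f\in\mathcal F$. For $\gamma<\delta$, let
\[
s_\gamma=\{[g]:g\in V_\gamma\cap I_{\omega_1^V}\}.
\]
These sets form a continuous increasing chain of countable sets with union $\delta$. Hence $s_\gamma=\gamma$ for club many $\gamma$.

If $\sigma\in T_{f,\theta}$ and $\gamma=\sigma\cap\delta$, then $\sigma\cap I_{\omega_1^V}=V_\gamma\cap I_{\omega_1^V}$. So, by Lemma \ref{guess}(2), $s_\gamma\in S$ whenever $\gamma\in\Gamma_f$ and $\ell(\gamma)\in H$. It follows that $S$ is stationary in $V'$. Lemma \ref{transfer}(2) now gives the first assertion of Theorem \ref{mainthm}(2). \qed

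\subsection{Semiproperness}

Assume in addition that $\kappa<\delta$ is supercompact. By Foreman, Magidor and Shelah \cite{FMS}, $\mathrm{Col}(\omega_1,{<}\kappa)$ forces that every forcing preserving stationary subsets of $\omega_1$ is semiproper. We check, by Woodin's resurrection argument, that our hypothesis survives this collapse.

Let $W$ be as in Subsection \ref{ssp}. Force over $W$ with the full tower up to a Woodin cardinal above $\delta$, below the condition $\Pc(V_{\kappa+1})^W$. By Fact \ref{tower}(1), $\varphi$ holds on a cone in the resulting model, and $V_{\kappa+1}$ is countable there. This model therefore contains a $V$-generic $K\sub\mathrm{Col}(\omega_1,{<}\kappa)^V$, and it is a generic extension of $V[K]$.

So some forcing in $V[K]$ forces $\varphi$ to hold on a cone. In $V[K]$ there is still a proper class of Woodin cardinals, $\delta$ is supercompact, and the reals are those of $V$. By Subsection \ref{ssp}, applied in $V[K]$, some forcing there preserves stationary subsets of $\omega_1$ and forces $\varphi(\R^V)$. That forcing is semiproper.

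Take a condition in $K$ forcing that such a forcing exists. The collapse below this condition, followed by that forcing, is a two-step iteration of semiproper forcings. It is therefore semiproper, and it forces $\varphi(\R^V)$. This completes the proof of Theorem \ref{mainthm}. \qed

\subsection{On the limits of Theorem \ref{thm-semi}}

We first explain why Theorems \ref{thm-semi} and \ref{thm-proper} need different hypotheses.

\begin{observation}\label{not-proper}
Assume the large cardinals of Theorem \ref{thm-semi}. After adding a generic function $u:\omega_1\to\omega_1$ by countable initial segments, there is a $\Pi_2$ statement over $H(\omega_2)$ which can be forced together with $\CH$ but cannot be forced by any proper forcing.
\end{observation}

\begin{proof}
Consider the statement that for every $v:\omega_1\to\omega_1$ there is $\mu\in[\omega_1,\omega_2)$ such that $v(Y\cap\omega_1)<\otp(Y)$ for club many $Y\in\Pc(\mu)$. Larson and Shelah \cite{LS} force it together with $\CH$ from an inaccessible limit of measurable cardinals.

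On the other hand, for every $\mu\geq\omega_1$, the set of $Y\in\Pc(\mu)$ with $u(Y\cap\omega_1)>\otp(Y)$ is stationary in $V[u]$. The reason is that the union of a generic sequence of conditions for a countable $N\elsub H(\chi)$ has domain $N\cap\omega_1$, and can be extended by any value at that point. These sets remain stationary in every proper extension of $V[u]$, so the statement fails there.
\end{proof}

Parameters from $H(\omega_2)$ cannot be allowed in Theorem \ref{thm-semi}(1). Under $\CH$ the set $\R^V$ is such a parameter, and Cohen forcing preserves $\CH$ while adding a real outside it.

Nor can the forcing in Theorem \ref{thm-semi} be required to preserve $\omega_2$. Our hypotheses are compatible with $\square_{\omega_1}$, and they allow us to force $\CH+\lnot\square_{\omega_1}$. But $\square_{\omega_1}$ persists to every extension with the same $\omega_1$ and $\omega_2$. Theorem \ref{thm-proper} likewise makes no claim about preserving cardinals above $\omega_1$. For such control, and for consistency proofs relative to $\ZFC$ alone, direct constructions are still required.

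We do not know whether, in Theorem \ref{thm-proper}, it is enough to assume that $\CH+\Phi$ can be forced by a proper forcing over $V$ itself. We also do not know whether Theorem \ref{thm-semi} follows from a proper class of measurable Woodin cardinals.

\end{document}
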